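# Factoring over Finite Fields is NC¹-Hard, and Counting Components is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, over every fixed finite field, counting the irreducible factors of a univariate polynomial is hard for $\mathsf{NC}^1$. So is exponentiation in an extension field given by an arbitrary irreducible polynomial. Neither problem is therefore in $\mathsf{TC}^0$ unless $\mathsf{TC}^0=\mathsf{NC}^1$. In many variables, we show that counting the irreducible components of a variety over its finite field of definition is $\mathsf{FPSPACE}$-complete, already in dimension zero. The proofs apply a deformation method to ordered products of matrices, and the univariate reductions use the constant-depth resultant circuits of Andrews, Garg and Schost.

## 1 Introduction

### 1.1 Background

Factoring polynomials over a finite field is one of the oldest tasks in computer algebra. Gauss and Galois knew its basic tool, the Frobenius map, and today it underlies the decoding of algebraic codes and the factorization of polynomials over the integers. Berlekamp [Ber67] reduced it to linear algebra. Over a fixed field, this leads to fast parallel algorithms for factoring [Gat84] and for modular exponentiation of polynomials [FT88].

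Many other problems once solved by linear algebra are now known to be much easier. Iterated multiplication and division of polynomials lie in $\mathsf{TC}^0$, the class of constant-depth threshold circuits of polynomial size [HAB02]. Andrews and Wigderson [AW24] gave constant-depth circuits for the resultant, the GCD and the squarefree decomposition. Andrews, Garg and Schost [AGS26] did the same for the multivariate resultant. They concluded that the solutions of a polynomial system can be counted in the counting hierarchy $\mathsf{CH}$, the exponential analogue of $\mathsf{TC}^0$.

Several more $\mathsf{PSPACE}$ bounds have since dropped to $\mathsf{CH}$. They include those for the existential theory of the reals [Mei26], approximate polynomial satisfiability [BSTW26] and equidimensional decomposition [AGOS26]. The last paper describes its result as a step towards irreducible decomposition.

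Does factoring belong on this list? Some evidence suggests so. The parity of the number of irreducible factors of a squarefree polynomial is determined by a discriminant [Swa62], and so lies in $\mathsf{TC}^0$. Healy and Viola [HV06] put exponentiation in $\mathsf{TC}^0$ for the fields $\mathbb F_2[T]/(T^{2\cdot3^l}+T^{3^l}+1)$, leaving the case of a general modulus open. Over $\mathbb Q$, and under the Generalized Riemann Hypothesis, one can count factors just by counting roots modulo small primes [Wei84]. The known lower bounds concern weaker circuits: for instance, irreducibility over $\mathbb F_2$ is not in $\mathsf{AC}^0[p]$ for odd primes $p$ [ABD+03]. We know of no earlier hardness result for a class believed to be larger than $\mathsf{TC}^0$.

In many variables, Bürgisser and Scheiblechner [BS09] showed that the irreducible components of a complex variety can be counted in $\mathsf{FPSPACE}$, and that this is at least as hard as counting solutions. For *connected* components the problem is $\mathsf{PSPACE}$-hard [Sch07]. That proof glues curves together, and gluing does not merge irreducible components. For irreducible components over a finite field, the best lower bound we know of comes from counting Boolean solutions, which is $\#\mathsf P$-hard.

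### 1.2 Our results

We show that the constant-depth algorithms do not extend to factoring over finite fields, unless complexity classes collapse. Throughout, $\mathbb F$ is an arbitrary fixed finite field, such as $\mathbb F_2$.

**Theorem 1.1** (see Theorem 4.3). *Counting the irreducible factors of a squarefree polynomial in $\mathbb F[T]$ is $\mathsf{NC}^1$-hard under uniform $\mathsf{TC}^0$ Turing reductions. Hence so is factoring.*

Our next result answers the question about general moduli.

**Theorem 1.2** (see Theorems 4.4 and 4.6). *Computing $T^e \bmod f$, for $f\in\mathbb F[T]$ and $e$ in binary, is $\mathsf{NC}^1$-hard under uniform $\mathsf{TC}^0$ Turing reductions. If $f$ is promised to be irreducible, the problem remains hard under randomized, and under nonuniform, $\mathsf{TC}^0$ Turing reductions.*

In many variables we obtain an exact classification.

**Theorem 1.3** (see Theorems 5.2 and 5.3). *Given a system of polynomials over $\mathbb F$ with finitely many solutions in $\overline{\mathbb F}$, the following problems are $\mathsf{FPSPACE}$-complete under polynomial-time Turing reductions.*

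1. *Count the irreducible components of its variety over $\mathbb F$.*
2. *Given $\kappa$ in binary, count its solutions in the extension of $\mathbb F$ of degree $\kappa$.*

*Both problems are hard even for quadratic systems.*

By [AGS26], the total number of solutions of such a system is computable in $\mathsf{FP}^{\mathsf{CH}}$. The number of Galois orbits of solutions is not, unless $\mathsf{CH}=\mathsf{PSPACE}$.

These theorems have limits. They concern components over the field of definition, and say nothing about components over $\overline{\mathbb F}$ or $\mathbb C$. They do not show that merely *deciding* irreducibility is hard. In one variable, a gap remains between $\mathsf{NC}^1$ and linear algebra.

### 1.3 Proof overview

#### 1.3.1 A resultant for matrices

The algorithm of [AGS26] views the resultant as a product over the roots of a system, and deforms that system into one whose roots are known. The product is a polynomial in the deformation parameter. Its value at one member of the family can thus be recovered from information about other members.

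Our argument is similar in form, but concerns a product that does not commute. Let $\zeta$ have order $k$, and let $M(X)$ be a $2\times2$ polynomial matrix. The quantity

$$\operatorname{tr}\big(M(\zeta^{k-1}\xi)\cdots M(\zeta\xi)\,M(\xi)\big)$$

is an ordered product over the roots of $X^k=\xi^k$. For $1\times1$ matrices it would be a resultant.

At $\xi=1$ the roots are the roots of unity, and we can choose $M$ to take any $k$ values we like there. By Barrington's theorem [Bar89], the value at $\xi=1$ is then $\mathsf{NC}^1$-hard to compute. Since the quantity is a polynomial of small degree in $\xi$, it suffices to compute it at enough other points.

#### 1.3.2 Letting Frobenius multiply

Choose $\xi$ in an extension of $\mathbb F_q$ with $\xi^q=\zeta\xi$. The Frobenius map now steps through the roots in the order of the product. Consider the equations $x^{(q)}=M(\xi)x$, where $x^{(q)}$ is the entrywise $q$-th power. They have $q^2$ solutions, and applying Frobenius $k$ times multiplies each solution by the whole product. The trace is thus encoded in the Galois action on a small system.

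This description of the Galois action is classical. It follows from Lang's theorem [Lan56], and it is used to study linearized polynomials [MS19] and Drinfeld modules. By itself it gives no hardness, because the factors of the product are conjugates of one another and cannot be chosen separately. The deformation removes this obstacle. Its use is related to the random self-reducibility of polynomials [BF90, Lip91].

#### 1.3.3 From orbits to factors

A Möbius inversion recovers the eigenvalues of the product from numbers of orbits. For Theorems 1.1 and 1.2, the resultant circuits of [AGS26] turn each system into one univariate polynomial in constant depth.

For Theorem 1.3 the product has exponential length, and we must interpolate from exponentially many points. Every step is linear in the orbit counts, so all the systems can be merged into a few disjoint unions.

### 1.4 Organization

Section 2 fixes notation and states the results we quote. Section 3 develops the deformation and relates it to Frobenius orbits. Section 4 treats univariate polynomials, and Section 5 treats systems. Section 6 gives two applications.

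## 2 Preliminaries

### 2.1 Notation and conventions

The field $\mathbb F$ has $Q$ elements and characteristic $p$. All finite fields lie in $\overline{\mathbb F}$, and polynomials are given in the dense representation. We write $\mu$ and $\varphi$ for the Möbius and Euler functions.

The *components* of a system over $\mathbb F$ with finitely many solutions are the orbits of $y\mapsto y^Q$ on its solutions. They are the irreducible components of its variety over $\mathbb F$, and they correspond to the maximal ideals containing the system.

Let $K=\mathbb F[\rho]/I$ be a finite field, where $\rho$ is a tuple of variables. Given a system over $K$, we obtain its *descent* to $\mathbb F$ by writing its coefficients as polynomials in $\rho$ and adding generators of $I$.

**Lemma 2.1.** *Suppose a system over $K$ has a finite solution set $Z$. Let $\pi(y)=y^{|K|}$ and $\kappa=[K:\mathbb F]$. Then the descent has $\kappa|Z|$ solutions, and its components correspond to the orbits of $\pi$ on $Z$. Its number of solutions in $K$ is $\kappa$ times the number of fixed points of $\pi$ on $Z$.*

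*Proof.* The zeros of $I$ form one orbit of size $\kappa$ under $y\mapsto y^Q$. The stabilizer of each zero is generated by $\pi$, and $Z$ is the fiber over one of them. ∎

### 2.2 Circuits and reductions

Uniform means polylogtime-uniform, as in [AGS26]. A $\mathsf{TC}^0$ Turing reduction is a $\mathsf{TC}^0$ family with oracle gates. The class $\mathsf{FPSPACE}$ consists of the functions with polynomially long output that are computable in polynomial space.

Iterated sums, iterated products and division with remainder are in uniform $\mathsf{TC}^0$ for integers and for polynomials [HAB02]. By Kronecker substitution, sums and products may involve any fixed number of variables. In a field of polynomial size, inverses, logarithms and primitive elements can then be found by exhaustive search.

**Theorem 2.2** ([AGS26, Sections 5 and 6]). *Fix $s$. Let $E_1,\dots,E_s,z\in\mathbb F[y_1,\dots,y_s]$, where each $E_i$ is $y_i^{d_i}$ plus terms of lower total degree. Then*

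$$\chi_z(T)=\prod_{P}(T-z(P))$$

*is computable in uniform $\mathsf{TC}^0$. The product runs over the $d_1\cdots d_s$ common zeros of the $E_i$, with multiplicity. Univariate GCDs are also computable in uniform $\mathsf{TC}^0$.*

To match this with the statements in [AGS26], note that the leading forms of the $E_i$ have resultant $1$. By the Poisson formula, $\chi_z$ is therefore the resultant of the homogenizations of $E_1,\dots,E_s,T-z$. The resultant circuits have polynomial size when $s$ is fixed.

### 2.3 Groups

**Theorem 2.3.** *Let $G$ be a fixed finite nonsolvable group.*

1. *Deciding whether a product of given elements of $G$ is the identity is $\mathsf{NC}^1$-complete under uniform $\mathsf{AC}^0$ reductions [Bar89, BIS90].*
2. *The same problem is $\mathsf{PSPACE}$-complete if there are $2^n$ elements and a given Boolean circuit computes the $i$-th element from $i$ [CF91, HLS+93].*

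**Theorem 2.4** (Lang [Lan56]). *Let $q$ be a power of $p$. For every $A\in GL_2(\overline{\mathbb F})$ there is $X\in GL_2(\overline{\mathbb F})$ with $X^{(q)}=AX$.*

## 3 Ordered products and the Frobenius map

In this section we express a hard matrix product as a linear combination of quantities that can be read from orbit counts.

### 3.1 Words

Put

$$S(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix}.$$

Its determinant is $1$ for every $a$. A *word* is a sequence $w=(w_0,\dots,w_{k-1})$ in $\mathbb F_{Q^2}$, and its *trace* is

$$t(w)=\operatorname{tr}\big(S(w_{k-1})\cdots S(w_0)\big).$$

The group $G=SL_2(\mathbb F_{Q^2})$ is nonsolvable, because $Q^2\ge4$.

**Lemma 3.1.** *There is a constant $C$ with the following property. Given $g_1,\dots,g_m\in G$ and $k\ge Cm$, one can write down $|G|$ words of length $k$ whose traces determine whether $g_m\cdots g_1=1$. Each letter is a simple function of its position, of $k$ and $m$, and of at most one $g_i$.*

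*Proof.* We have $S(0)^4=S(-1)^3=1$, so the identity is a product of any number $l\ge6$ of letters. The matrices $S(a)S(0)^3$ and $S(0)^3S(a)$ are the elementary matrices, which generate $G$. Hence every element of $G$ is a product of exactly $l_0$ letters, for some constant $l_0$.

Let $P=g_m\cdots g_1$. For each $g\in G$, spell out $gP$ one element at a time and pad the result to length $k$. The group $G$ spans the space of $2\times2$ matrices, and the trace pairing is nondegenerate. So $P=1$ if and only if $\operatorname{tr}(gP)=\operatorname{tr}g$ for all $g\in G$. ∎

### 3.2 The deformation

**Definition 3.2.** A *frame* consists of a finite field $F\supseteq\mathbb F_{Q^2}$ and an extension $K_0/F$ whose degree $k$ is odd and prime to $p$. Given a frame, we put

$$q=|F|^2,\qquad K=\mathbb F_qK_0,\qquad \sigma(y)=y^q,\qquad \pi=\sigma^k .$$

Since $k$ is odd, $[K:\mathbb F_q]=k$ and $\sigma$ generates $\operatorname{Gal}(K_0/F)$. We apply $\sigma$ to the entries of matrices and to the coefficients of polynomials. We write $\operatorname{Nm}$ for the norm from $K$ to $\mathbb F_q$. For a matrix $A$ over $K$, or over a polynomial ring over $K$, we put

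$$N(A)=\sigma^{k-1}(A)\cdots\sigma(A)\,A .$$

**Definition 3.3.** An *encoding* of a word $w$ of length $k$ is a polynomial $a\in K_0[s_1,\dots,s_r]$ together with a point $s^*\in K_0^r$, such that

$$(\sigma^ia)(s^*)=w_i\quad(0\le i<k),\qquad k\deg_{s_j}a<|F|\quad(1\le j\le r).$$

For $c\in F^r$ we then define

$$A_c=S(a(c))\in SL_2(K),\qquad W(c)=\frac1k\operatorname{Tr}_{K_0/F}\prod_{j=1}^r\big(1-(s_j^*-c_j)^{|F|-1}\big).$$

**Proposition 3.4.** *For any encoding of $w$, we have $\operatorname{tr}N(A_c)\in F$ for all $c\in F^r$, and*

$$t(w)=\sum_{c\in F^r}W(c)\operatorname{tr}N(A_c).$$

*Proof.* Let $\Theta=\operatorname{tr}N(S(a))\in K_0[s]$. Applying $\sigma$ shifts the factors of the product cyclically, which does not change the trace. Hence $\Theta\in F[s]$.

For $c\in F^r$, substituting $s=c$ commutes with $\sigma$, so $\Theta(c)=\operatorname{tr}N(A_c)$. At $s=s^*$ the $i$-th factor becomes $S(w_i)$, so $\Theta(s^*)=t(w)$.

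The degree of $\Theta$ in each variable is less than $|F|$. Lagrange interpolation on $F^r$ gives

$$t(w)=\sum_{c\in F^r}\Theta(c)\prod_j\big(1-(s_j^*-c_j)^{|F|-1}\big).$$

Both $t(w)$ and $\Theta(c)$ lie in $F$. Applying $\frac1k\operatorname{Tr}_{K_0/F}$ finishes the proof. ∎

### 3.3 Reading a trace from orbits

For $A\in GL_2(K)$ and $v\in K^\times$, define

$$V(A)=\{x\in\overline{\mathbb F}^2:\sigma x=Ax\},\qquad Z(A,v)=V(A)\times\{y\in\overline{\mathbb F}:y^{q-1}=v\}.$$

Both are solution sets of systems over $K$, so $\pi$ permutes them. We write $\operatorname{orb}$ for the number of orbits of $\pi$.

**Lemma 3.5.** *The set $V(A)$ is a two-dimensional vector space over $\mathbb F_q$. The map $\pi$ acts on it linearly, with the same characteristic polynomial as $N(A)$. On the solutions of $y^{q-1}=v$, it acts as multiplication by $\operatorname{Nm}(v)$.*

*Proof.* By Theorem 2.4, choose an invertible $X$ with $\sigma X=AX$. A vector $Xx'$ lies in $V(A)$ exactly when $\sigma x'=x'$. So the columns of $X$ are an $\mathbb F_q$-basis of $V(A)$.

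By induction, $\sigma^iX=\sigma^{i-1}(A)\cdots A\,X$. The matrix of $\pi$ in this basis is therefore $X^{-1}\pi(X)=X^{-1}N(A)X$. The same induction, applied to $\sigma y=vy$, proves the last claim. ∎

For the rest of this section, let $A\in SL_2(K)$ satisfy $\operatorname{tr}N(A)\in F$. The characteristic polynomial of $N(A)$ is a quadratic over $F$, so its roots lie in $\mathbb F_q$. Their product is $1$.

For $\lambda\in\mathbb F_q^\times$, let $\varepsilon(A,\lambda)$ be $1$ if $\lambda$ is an eigenvalue of $N(A)$, and $0$ otherwise. Put $m_\lambda=2$ if $\lambda^2=1$, and $m_\lambda=1$ otherwise. Then

$$\operatorname{tr}N(A)=\sum_{\lambda\in\mathbb F_q^\times}m_\lambda\,\lambda\,\varepsilon(A,\lambda).\tag{1}$$

**Lemma 3.6.** *Let $u\in K$ have norm $\lambda^{-1}$. For each squarefree divisor $j$ of $q-1$, let $v_j\in K$ have a norm of multiplicative order $j$. There are integers $R,R'\ge0$ such that*

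$$\sum_j\mu(j)\operatorname{orb}Z(uA,v_j)=\varphi(q-1)\big(1+(q-1)R\big),$$

*and such that $\pi$ has $1+(q-1)R'$ fixed points on $V(uA)$. If $\varepsilon(A,\lambda)=0$, then $R=R'=0$. Otherwise $R\equiv R'\equiv1\pmod p$.*

*Proof.* The $q-1$ solutions of $y^{q-1}=v_j$ fall into orbits of size $j$. The product of an orbit of size $e$ with an orbit of size $j$ splits into $\gcd(e,j)$ orbits. So an orbit of size $e$ in $V(uA)$ contributes

$$(q-1)\sum_j\mu(j)\frac{\gcd(e,j)}j=(q-1)\prod_{\substack{\ell\mid q-1\\ \ell\text{ prime}}}\Big(1-\frac{\gcd(e,\ell)}{\ell}\Big)$$

to the left-hand side. This equals $\varphi(q-1)$ if $e$ is prime to $q-1$, and $0$ otherwise. The zero vector is one such orbit. It remains to count the nonzero orbits of size prime to $q-1$, and the nonzero fixed points.

Let $h$ be the matrix of $\pi$ on $V(uA)$. Since $N(uA)=\lambda^{-1}N(A)$, its eigenvalues are those of $N(A)$ divided by $\lambda$. In particular they lie in $\mathbb F_q^\times$. There are three cases.

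- *$\lambda$ is not an eigenvalue of $N(A)$.* A nonzero orbit of size $e$ gives an eigenvalue $\nu\ne1$ of $h$ with $\nu^e=1$. So $e$ is not prime to $q-1$, and $R=R'=0$.
- *$\lambda$ is a simple eigenvalue.* Then $h$ is diagonalizable, its order divides $q-1$, and it fixes exactly a line. So $R=R'=1$.
- *$\lambda$ is a double eigenvalue.* Then $h$ is unipotent. If $h=1$, we get $R=R'=q+1$. Otherwise there are $q-1$ nonzero fixed points and $(q^2-q)/p$ orbits of size $p$, so $R'=1$ and $R=1+q/p$.

Since $p^2$ divides $q$, the congruences follow. ∎

## 4 Polynomials in one variable

In this section the word is given explicitly, and $q$ is polynomial in its length. We build a frame, convert the systems of Section 3 to one variable, and then prove Theorems 1.1 and 1.2. We may assume throughout that the input is long enough.

### 4.1 A Kummer frame

Let $b$ be odd, and put

$$k=\frac{Q^b-1}{Q-1},\qquad F=\mathbb F_{Q^{4b}},\qquad q=Q^{8b}.$$

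Then $k$ is odd, prime to $p$, and divides $|F|-1$. Consecutive values of $k$ differ by a bounded factor, so we can apply Lemma 3.1 with $k=O(m)$.

Let $\gamma$ generate $\mathbb F_q^\times$, let $g\in\mathbb F[X]$ be its minimal polynomial, and let $\rho^k=\gamma$. We have $\sigma\rho=\gamma^{(q-1)/k}\rho$, and this multiplier has order $k$. So $K=\mathbb F_q(\rho)$ has degree $k$ over $\mathbb F_q$. It follows that

$$K=\mathbb F[\rho]/(g(\rho^k)),\qquad \kappa=[K:\mathbb F]=8bk,\qquad \operatorname{Nm}(\rho)=\gamma .$$

Put $\theta=\rho^{|F|+1}$. Then $\theta^k\in F$. Moreover $\sigma\theta=\zeta\theta$, where $\zeta\in F$ has order $k$, because $\gcd(|F|+1,k)=\gcd(2,k)=1$. Hence $K_0=F(\theta)$ has degree $k$ over $F$. This is our frame.

**Lemma 4.1.** *Every word $w$ of length $k$ has an encoding with $r=1$. All the matrices $A_c$ and weights $W(c)$ can be computed from $w$ in uniform $\mathsf{TC}^0$.*

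*Proof.* Let

$$\alpha(X)=\frac1k\sum_{i=0}^{k-1}\sum_{l=0}^{k-1}w_i\,\zeta^{-il}X^l\in F[X],$$

so that $\alpha(\zeta^i)=w_i$. Take $a(s)=\alpha(\theta s)$ and $s^*=\theta^{-1}$. Then $(\sigma^ia)(s^*)=\alpha(\zeta^i)=w_i$, and $k\deg a<k^2<|F|$.

The computation uses iterated sums and products in $K$, and $\theta^{-1}=\theta^{k-1}/\theta^k$ with $\theta^k$ in the small field $F$. On $K_0$, the map $\frac1k\operatorname{Tr}_{K_0/F}$ extracts the constant coefficient in the $\mathbb F_q$-basis $1,\rho,\dots,\rho^{k-1}$ of $K$. ∎

### 4.2 Eliminating variables

The descent of $Z(A,v)$ is a system in the variables $\rho,x_1,x_2,y$. That of $V(A)$ omits $y$. Elements of $K$ have degree less than $\kappa<q-1$ in $\rho$, so the leading forms are $\rho^\kappa$, $x_1^q$, $x_2^q$ and $y^{q-1}$. Thus Theorem 2.2 applies.

By Lemmas 2.1 and 3.5, the number $D$ of distinct solutions is the product of these degrees. So every solution is simple.

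**Lemma 4.2.** *For either descent, one can compute in uniform $\mathsf{TC}^0$ a polynomial*

$$z=P_0(\rho)+P_1(\rho)x_1+P_2(\rho)x_2+P_3(\rho)y$$

*over $\mathbb F$ that takes distinct values at the solutions, together with $\chi_z$. The last term is omitted for $V(A)$. The polynomial $\chi_z$ is squarefree, and $z$ is a bijection from the solutions to its roots that commutes with the $Q$-th power map.*

*Proof.* Let $L=4\lceil\log_2D\rceil+2$. Since $L=O(\log k)$, we have $L<\kappa$. Choose the $P_i\in\mathbb F[X]$ independently and uniformly among the polynomials of degree less than $L$. We bound the probability that $z$ agrees at two given solutions.

Suppose they have the same $\rho$-coordinate. Then they differ in another coordinate, say $x_1$. Once the other $P_i$ are fixed, at most one $P_1$ causes a collision. The probability is at most $Q^{-L}$.

Suppose their $\rho$-coordinates are $\rho'\ne\rho''$. Let $U$ be the kernel of the linear map $P\mapsto P(\rho')-P(\rho'')$ on polynomials of degree less than $L$. If $0\neq P\in U$, then $P(\rho')\ne0$, and

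$$\rho'P(\rho')-\rho''P(\rho'')=(\rho'-\rho'')P(\rho')\ne0.$$

Hence $U\cap XU=0$. Both spaces lie in a space of dimension $L+1$, so $\dim U\le(L+1)/2$. The choice of $P_0$ therefore causes a collision with probability at most $Q^{-(L-1)/2}$.

Both bounds are below $D^{-2}$, so some choice of $z$ has no collision. There are only $Q^{4L}=k^{O(1)}$ choices. We compute $\chi_z$ for all of them in parallel, and take the first with $\gcd(\chi_z,\chi_z')=1$. The bijection commutes with the $Q$-th power map because $z$ has coefficients in $\mathbb F$. ∎

### 4.3 Counting factors

**Theorem 4.3.** *Counting the irreducible factors of a squarefree polynomial over $\mathbb F$ is $\mathsf{NC}^1$-hard under uniform $\mathsf{TC}^0$ Turing reductions.*

*Proof.* By Theorem 2.3 and Lemma 3.1, it suffices to compute $t(w)$ for a word $w$ of length $k$. Take the encoding of Lemma 4.1.

For $\lambda\in\mathbb F_q^\times$, let $u_\lambda=\rho^i$, where $0\le i<q-1$ and $\gamma^i=\lambda^{-1}$. For each squarefree $j$ dividing $q-1$, let $v_j=\rho^{(q-1)/j}$. Since $\operatorname{Nm}(\rho)=\gamma$, these elements have the norms required in Lemma 3.6.

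There are polynomially many triples $(c,\lambda,j)$. For each one in parallel, apply Lemma 4.2 to $Z(u_\lambda A_c,v_j)$ and pass $\chi_z$ to the oracle. By Lemmas 2.1 and 4.2, the answer is $\operatorname{orb}Z(u_\lambda A_c,v_j)$.

Lemma 3.6 now gives every $\varepsilon(A_c,\lambda)$. Equation (1) gives every $\operatorname{tr}N(A_c)$, and Proposition 3.4 gives $t(w)$. Each of these steps is an iterated sum of small terms. ∎

### 4.4 Exponentiation

**Theorem 4.4.** *Computing $T^e\bmod f$, with $e$ in binary, is $\mathsf{NC}^1$-hard under uniform $\mathsf{TC}^0$ Turing reductions.*

*Proof.* Proceed as above, but let $f=\chi_z$ be the polynomial for $V(u_\lambda A_c)$. Query $e=|K|=Q^\kappa$, which has $O(\kappa)$ bits. The degree of $\gcd(f,T^{|K|}-T)$ is the number of roots of $f$ in $K$. By Lemmas 2.1 and 3.6 it equals $\kappa(1+(q-1)R')$, which determines $\varepsilon(A_c,\lambda)$. ∎

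To make the modulus irreducible, we deform once more. Call $A\in M_2(K)$ *good* if it is invertible and $\pi$ is transitive on $V(A)\setminus\{0\}$. The next proof uses the counting argument behind Shintani descent [Shi76].

**Lemma 4.5.** *A uniformly random $A\in M_2(K)$ is good with probability at least $\eta=1/(12\log_2q)$.*

*Proof.* The matrix is invertible with probability at least $1/2$. Let $\mathcal X$ be the set of $X\in GL_2(\overline{\mathbb F})$ with $\sigma(X)X^{-1}\in GL_2(K)$. By Theorem 2.4, every $A\in GL_2(K)$ equals $\sigma(X)X^{-1}$ for exactly $|GL_2(\mathbb F_q)|$ elements of $\mathcal X$. For each of them, $h=X^{-1}\pi(X)\in GL_2(\mathbb F_q)$ is the matrix of $\pi$ on $V(A)$.

Conversely, fix $h\in GL_2(\mathbb F_q)$. By Theorem 2.4, transposed and applied to $\pi$, the equation $\pi(X)=Xh$ has exactly $|GL_2(K)|$ invertible solutions. They all lie in $\mathcal X$, since $\pi$ fixes $\sigma(X)X^{-1}$. So if $X$ is uniform in $\mathcal X$, then both $A$ and $h$ are uniform.

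The matrix $h$ is transitive on nonzero vectors if its eigenvalues generate $\mathbb F_{q^2}^\times$. Such matrices form $\varphi(q^2-1)/2$ conjugacy classes, each with a centralizer of order $q^2-1$. Their proportion is thus $\varphi(q^2-1)/(2(q^2-1))$.

An integer $M$ with $\omega$ distinct prime factors satisfies $\varphi(M)/M\ge1/(\omega+1)$. For $M=q^2-1$ we have $\omega+1\le3\log_2q$, and the bound follows. ∎

**Theorem 4.6.** *Computing $T^e\bmod f$ for irreducible $f$ is $\mathsf{NC}^1$-hard under randomized $\mathsf{T}\mathsf{C}^0$ Turing reductions with exponentially small error, and hence under nonuniform ones. The oracle may answer arbitrarily when $f$ is reducible.*

*Proof.* We first give a subroutine that takes $A\in M_2(K)$ and either fails or outputs $\operatorname{tr}N(A)$. It does not fail when $A$ is good.

If $A$ is singular, fail. Otherwise compute $z$ and $\chi_z$ for $V(A)$. Let $f$ be $\chi_z$ divided by the factor belonging to the solutions with $x=0$. That factor is computed by Theorem 2.2, applied to $g(\rho^k),x_1,x_2$. If $A$ is good, then $f$ is irreducible by Lemmas 2.1 and 4.2.

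Query $T^{Q^i}\bmod f$ for $0\le i\le2\kappa$. Fail unless the first answer is $T$ and each later answer is the $Q$-th power of its predecessor modulo $f$. If these checks pass, we hold the correct residues $h_1$ of $T^{|K|}$ and $h_2$ of $T^{|K|^2}$.

Write $z=P_0(\rho)+z'(x)$, where $z'$ is $K$-linear. Since $z$ separates solutions, $z'$ is injective on $V(A)$. For each $(\tau,\delta)\in\mathbb F_q^2$, form

$$E=h_2(z)-\tau h_1(z)+\delta z-(1-\tau+\delta)P_0(\rho).$$

At a nonzero $x\in V(A)$ its value is $z'(\pi^2x-\tau\pi x+\delta x)$. So $x_1E$ and $x_2E$ vanish at all solutions if and only if $\pi^2-\tau\pi+\delta=0$ on $V(A)$. We test this by checking that $\chi_{x_1E}=\chi_{x_2E}=T^D$.

Exactly one pair $(\tau,\delta)$ passes when $\pi$ is not a scalar, and then $\tau=\operatorname{tr}N(A)$. We output $\tau$ in this case and fail otherwise. For good $A$, the map $\pi$ is not a scalar. This completes the subroutine.

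To compute $\operatorname{tr}N(A_c)$, choose $B\in M_2(K)$ uniformly. For $s\in\mathbb F_q$, the value $\operatorname{tr}N(A_c+sB)$ is a polynomial in $s$ of degree at most $k$. For each $s\ne0$, the matrix $A_c+sB$ is uniform, so the expected fraction of good $s$ is at least $\eta$.

Hence, with probability at least $\eta/2$, there are at least $\eta(q-1)/2>k$ good values of $s$. Run the subroutine for all $s$, and interpolate at $s=0$ from $k+1$ successful runs. Trying polynomially many $B$ in parallel makes the probability of failure exponentially small.

Proposition 3.4 then gives $t(w)$. A union bound over all inputs lets us fix the random bits. ∎

## 5 Zero-dimensional systems

We now let the word have exponential length. The frame of Section 4 is unsuitable here, since recovering $i$ from $\zeta^i$ is a discrete logarithm. We instead record the position $i$ by its residues modulo small primes.

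### 5.1 A frame for exponentially long words

Let $\ell_1<\dots<\ell_r$ be the first $r$ primes that do not divide $Q(Q^4-1)$, and put $k=\ell_1\cdots\ell_r$. Then $k>2^r$, and $k$ is odd and prime to $p$.

**Lemma 5.1.** *Given $r$ in unary and a Boolean circuit that computes $i\mapsto w_i$ for a word $w$ of length $k$, one can construct in polynomial time a frame and an encoding of $w$ with the following properties.*

1. *$K$ is presented as $\mathbb F[\theta_0,\dots,\theta_r]/(g_0(\theta_0),\dots,g_r(\theta_r))$, where $\mathbb F_q=\mathbb F(\theta_0)$ and $\log q$ is polynomial.*
2. *$\gcd(k,q-1)=1$.*
3. *The polynomial $a$ is given by an arithmetic circuit over $\mathbb F$ in the variables $s_j$ and $\theta_j$.*
4. *The function $c\mapsto W(c)$ is computable in polynomial time.*

*Proof.* Build a Boolean circuit with inputs $b_{j,i}$, for $1\le j\le r$ and $i\in\mathbb Z/\ell_j$, that behaves as follows. Suppose each block $j$ contains a single $1$, at position $i_j$. The circuit finds $0\le t<k$ with $t\equiv-i_j\pmod{\ell_j}$ for all $j$. It then outputs the indicator vector of $w_t$ among the elements of $\mathbb F_{Q^2}$.

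Replace each AND by a product and each NOT by $y\mapsto1-y$. Multiply each output by its field element, and add the results. This gives an arithmetic circuit for a polynomial $H$ over $\mathbb F_{Q^2}$ whose value on the inputs above is $w_t$. Its degree is at most $2^\Delta$, where $\Delta$ is the size of the Boolean circuit.

Choose a prime $b>\ell_r$ of polynomial size with $Q^{2b}>k\ell_r2^\Delta$. Put $F=\mathbb F_{Q^{2b}}$ and $q=Q^{4b}$. If a prime $\ell$ divides $q-1$, then the order of $Q$ modulo $\ell$ divides $4b$. So either $\ell$ divides $Q^4-1$, or $\ell>b$. This proves property 2.

Construct irreducible polynomials $g_0,g_1,\dots,g_r$ over $\mathbb F$ of degrees $4b,\ell_1,\dots,\ell_r$. This takes polynomial time because $\mathbb F$ is fixed [Sho90]. The degrees are pairwise coprime, so the ring in property 1 is a field. The subfield $K_0=F(\theta_1,\dots,\theta_r)$ has degree $k$ over $F$. We locate $\mathbb F_{Q^2}$ inside $\mathbb F(\theta_0)$ by root finding.

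For $j\ge1$, the map $\sigma$ permutes the roots of $g_j$ cyclically. Let $L_{j,i}\in\mathbb F(\theta_j)[s_j]$ be the polynomial of degree $\ell_j-1$ that is $1$ at $\sigma^i\theta_j$ and $0$ at the other roots. Then $\sigma L_{j,i}=L_{j,i+1}$. Define

$$a=H\big((L_{j,i}(s_j))_{j,i}\big),\qquad s^*=(\theta_1,\dots,\theta_r).$$

We have $(\sigma^ta)(s^*)=H\big((L_{j,i+t}(\theta_j))_{j,i}\big)$. The entry $L_{j,i+t}(\theta_j)$ is $1$ if $i\equiv-t\pmod{\ell_j}$, and $0$ otherwise. So $(\sigma^ta)(s^*)=w_t$. Also $k\deg_{s_j}a\le k\ell_r2^\Delta<|F|$. Thus $(a,s^*)$ is an encoding, and property 3 holds.

Finally, $K_0$ is the tensor product over $F$ of the fields $F(\theta_j)$, so

$$W(c)=\frac1k\prod_{j=1}^r\operatorname{Tr}_{F(\theta_j)/F}\big(1-(\theta_j-c_j)^{|F|-1}\big).$$

Each factor is computed in a field of polynomial degree over $\mathbb F$. ∎

### 5.2 Hardness

**Theorem 5.2.** *Both problems of Theorem 1.3 are $\mathsf{PSPACE}$-hard under polynomial-time Turing reductions, even for quadratic systems.*

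*Proof.* By Theorem 2.3 and Lemma 3.1, it suffices to compute $t(w)$ for a word as in Lemma 5.1.

*Counting Boolean inputs.* A Boolean circuit translates into quadratic equations. Each wire gets a variable $y$ with $y^2=y$, each gate gets one equation, and the output is set to $1$. The solutions are defined over $\mathbb F$ and correspond to the accepted inputs. So either oracle can count accepted inputs.

In particular we can factor $q-1$, compute $\varphi(q-1)$, and find a generator $\gamma$ of $\mathbb F_q^\times$. The norm of an element of $\mathbb F_q$ is its $k$-th power, and $k$ is invertible modulo $q-1$. In Lemma 3.6 we may therefore take

$$u_\lambda=\lambda^{-1/k},\qquad v_j=\gamma^{(q-1)/j}.$$

Both are computable in polynomial time.

*Linearizing.* Let $\psi:\mathbb F_q\to\mathbb F_p$ be a coordinate in some $\mathbb F_p$-basis. It suffices to compute $\psi(t(w))$ for each such $\psi$. For $\beta\in\mathbb F_p$, let

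$$\Lambda_\beta=\{(c,\lambda)\in F^r\times\mathbb F_q^\times:\ \psi(m_\lambda\lambda W(c))=\beta\}.$$

Membership in $\Lambda_\beta$ is decidable in polynomial time, so the oracle gives $|\Lambda_\beta|$. By Proposition 3.4 and equation (1),

$$\psi(t(w))=\sum_{\beta\in\mathbb F_p}\beta\sum_{(c,\lambda)\in\Lambda_\beta}\varepsilon(A_c,\lambda).\tag{2}$$

It remains to compute the inner sums modulo $p$.

*Merging the systems.* Fix $\beta$ and a sign $\pm$. Take a Boolean circuit that accepts exactly one string for each triple $(c,\lambda,j)$ with $(c,\lambda)\in\Lambda_\beta$, $j\mid q-1$ and $\mu(j)=\pm1$. Let it also compute the binary digits of the coordinates of $c$, $u_\lambda$ and $v_j$.

Translate this circuit into equations as above. The elements $c_1,\dots,c_r,u_\lambda,v_j$ become polynomials in $\theta_0$ and the wire variables. Now add the equations

$$g_0(\theta_0)=\dots=g_r(\theta_r)=0,\qquad \begin{pmatrix}x_1^q\\x_2^q\end{pmatrix}=u_\lambda\,S(a(c))\begin{pmatrix}x_1\\x_2\end{pmatrix},\qquad y^{q-1}=v_j .$$

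All of these have polynomial-size arithmetic circuits, by repeated squaring and Lemma 5.1. With one new variable for each gate they become quadratic. Each new variable is a polynomial over $\mathbb F$ in the old ones, so the Frobenius action is unchanged. Call the resulting system $X_\beta^\pm$.

The wire variables are fixed by Frobenius. So the solution set of $X_\beta^\pm$ is a finite disjoint union of Frobenius-stable pieces, one for each triple. Each piece is the descent of $Z(u_\lambda A_c,v_j)$.

Write $\operatorname{comp}$ for the number of components. Lemmas 2.1 and 3.6 give

$$\operatorname{comp}X_\beta^+-\operatorname{comp}X_\beta^-=\varphi(q-1)\Big(|\Lambda_\beta|+(q-1)\sum_{(c,\lambda)\in\Lambda_\beta}R(c,\lambda)\Big),$$

where $R(c,\lambda)\equiv\varepsilon(A_c,\lambda)\pmod p$. This determines the inner sums of (2) modulo $p$, and proves that the first problem is hard.

For the second problem, omit $j$ and $y$ from the construction, and take $\kappa=[K:\mathbb F]=4bk$. The number of solutions in $K$ is

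$$\kappa\Big(|\Lambda_\beta|+(q-1)\sum_{(c,\lambda)\in\Lambda_\beta}R'(c,\lambda)\Big),$$

and we conclude in the same way. ∎

### 5.3 The matching upper bound

The upper bound is a standard use of parallel linear algebra. We include it for completeness.

**Theorem 5.3.** *Both problems of Theorem 1.3 are in $\mathsf{FPSPACE}$.*

*Proof.* Let $I=(f_1,\dots,f_m)$, where the $f_j$ have $n$ variables and degree at most $d\ge3$. Ranks, solutions of linear systems and iterated matrix products over $\mathbb F$ are computable in polylogarithmic space [BGH82, Mul87]. So a constant number of stages of such operations on exponentially large matrices takes polynomial space.

By Bézout's inequality there are at most $d^n$ solutions. Their set is Frobenius-stable, so for each $i$ some nonzero polynomial in $\mathbb F[x_i]$ of degree at most $d^n$ vanishes on it. By the effective Nullstellensatz [Kol88], a power of this polynomial equals $\sum_jf_jh_j$, with all terms of degree $d^{O(n)}$. Solving a linear system of exponential size therefore yields a monic $p_i\in I\cap\mathbb F[x_i]$ of degree $d^{O(n)}$.

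The algebra $B=\mathbb F[x]/(p_1,\dots,p_n)$ has an explicit monomial basis of exponential size. The products of the $f_j$ with the basis elements span $IB$. So we can do linear algebra in $B/IB=\mathbb F[x]/I$.

This algebra is a product of local rings, one for each component. In each of them, the solutions of $y^Q=y$ are exactly the elements of $\mathbb F$, by Hensel's lemma. The number of components is thus the dimension of the kernel of the linear map $y\mapsto y^Q-y$.

The number of solutions in $\mathbb F_{Q^\kappa}$ is the dimension of the quotient of $B/IB$ by the elements $x_i^{Q^\kappa}-x_i$. We obtain these elements from the $\kappa$-th power of the matrix of $y\mapsto y^Q$ on $B$. ∎

Every output bit of an $\mathsf{FPSPACE}$ function is a $\mathsf{PSPACE}$ predicate. Theorems 5.2 and 5.3 therefore prove Theorem 1.3.

## 6 Applications

We close with two further problems that inherit the hardness proved in Section 4. The first is local factorization, a basic step in computing with number fields.

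**Corollary 6.1.** *Fix a prime $p$. Counting the irreducible factors over $\mathbb Q_p$ of a monic integer polynomial is $\mathsf{NC}^1$-hard under uniform $\mathsf{TC}^0$ Turing reductions. This holds even if $p$ does not divide the discriminant.*

*Proof.* Lift a monic squarefree polynomial over $\mathbb F_p$ to a monic polynomial over $\mathbb Z$. By Hensel's lemma, the lift has the same number of irreducible factors over $\mathbb Q_p$ as the original has over $\mathbb F_p$. Apply Theorem 4.3. ∎

The second is the problem of jumping ahead in a linear feedback shift register.

**Corollary 6.2.** *Given a linear recurrence over $\mathbb F$, its initial values, and $e$ in binary, computing the $e$-th term is $\mathsf{NC}^1$-hard under uniform $\mathsf{TC}^0$ Turing reductions.*

*Proof.* For each $i<\deg f$, consider the coefficient of $T^i$ in $T^e\bmod f$ as a sequence in $e$. It satisfies the recurrence with characteristic polynomial $f$, and its initial values form a unit vector. Query all $i$ in parallel and apply Theorem 4.4. ∎
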